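\documentclass[a4paper,11pt,DIV=9]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\met}{\mathsf{g}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Xcal}{\mathfrak{X}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\inner}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\dist}{dist}

\title{Half-densities, optimal information transport,\\
and a short proof of the factorisation\\ of diffeomorphisms}
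\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a direct proof of Modin's factorisation of $H^s$ diffeomorphisms of a closed $n$--manifold, for all real $s>n/2+1$.
The horizontal geodesic is obtained on the whole time interval from one application of Schauder's theorem.
The unitary action of diffeomorphisms on half-densities then shows that the excess energy of any competing path controls its $L^2$~distance from this geodesic.
Existence and uniqueness of the factors, and of the minimal geodesic, are read off from this inequality.

\medskip\noindent
\textbf{Keywords:} optimal information transport; polar factorisation; diffeomorphism groups; Fisher--Rao metric; half-densities.

\smallskip\noindent
\textbf{MSC~2020:} 58D05, 58B20, 58E10, 49Q22.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout, $(M,\met)$ is a connected closed Riemannian manifold of dimension~$n$ whose volume measure $\vol$ has mass one, and $s>n/2+1$ is a real number.
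We write $\Diff^s(M)$ and $\Xcal^s(M)$ for the diffeomorphisms and vector fields of class~$H^s$.
The Jacobian $\Jac(\varphi)>0$ is the density of the measure $\varphi^*\vol$, and $\Diff^s_\vol(M)$ is the subgroup on which it equals one.

Brenier~\cite{Br} and McCann~\cite{Mc} factorised maps into a volume preserving part and a solution of an optimal mass transport problem, and Otto~\cite{Ot} placed this problem in the setting of Riemannian submersions.
A parallel theory exists for the Fisher metric on probability densities.
Its spherical geometry was found by Friedrich~\cite{Fr}, and was linked to diffeomorphism groups by Lenells~\cite{Le} on the circle and by Khesin, Lenells, Misio{\l}ek, and Preston~\cite{KLMP} in general.
Modin~\cite{Mo} constructed non-degenerate right-invariant metrics lying over the Fisher metric.
His main result~\cite[\S\,5.1]{Mo} is that each $\varphi\in\Diff^s(M)$ is uniquely a product $\eta\circ\psi$, where $\eta$ preserves volume and $\psi$ solves an optimal information transport problem.

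The proof in~\cite{Mo} goes through smoothness of the geodesic spray, the theory of descending metrics, Moser's theorem~\cite{Moser}, and an abstract equivalence between optimal transport and polar factorisation.
The later accounts~\cite{BJM,KMM} also rest on the Riemannian submersion.
Two points require care along that route.
First, the horizontal lift must exist in $\Diff^s(M)$ up to time one; for this, \cite{Mo} refers to~\cite{KLMP}.
Second, uniqueness is inferred from the fact that every competing \emph{path} is strictly longer than the lift.
That does not by itself make every competing \emph{endpoint} strictly more distant, since the infimum defining the distance need not be attained.

Our proof uses none of the four ingredients just listed, and it settles both points.
We solve the lifting equation in \S\,\ref{sec:lift}, and compare its solution with an arbitrary path in \S\,\ref{sec:energy}.
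The short \S\,\ref{sec:exp} serves only to identify the endpoint as a value of the Riemannian exponential.
The factorisation, Theorem~\ref{thm:main}, is deduced in \S\,\ref{sec:fact}.

Several ideas are borrowed.
The metric and the lifting equation are from~\cite{Mo}, and the square root map is from~\cite{Fr,Le,KLMP}.
The action on half-densities is classical, and is noted in this context in~\cite{BJM}.
The existence argument imitates two-dimensional hydrodynamics: it combines Kato's use of Schauder's theorem~\cite{Ka} with the logarithmic estimate of Beale, Kato, and Majda~\cite{BKM}.
In \S\,\ref{sec:exp} we use the relative energy method, as in~\cite{Da}.
The step that we have not found elsewhere is the comparison in \S\,\ref{sec:energy}.

\subsection{Metric, polar cone, and lifting equation}

Let $P$ and $R$ be the $L^2$~projections onto divergence-free and harmonic vector fields, and put $\bar P_\gamma=\gamma R+(1-\gamma)P$.
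For $\alpha,\beta>0$ and $\gamma\in[0,1]$, the $\alpha$-$\beta$-$\gamma$~metric of~\cite{Mo} is the right-invariant metric generated by
\[
\pair{u,v}_{\alpha\beta\gamma}
=\pair{\bar P_\gamma u,\bar P_\gamma v}+\alpha\pair{\dd u^\flat,\dd v^\flat}+\beta\pair{\divv u,\divv v},
\]
where $\pair{\cdot,\cdot}$ is the $L^2$~inner product.
A constant factor is immaterial, so we work with $\inner{\cdot,\cdot}=\beta^{-1}\pair{\cdot,\cdot}_{\alpha\beta\gamma}$ and its norm $\norm{\cdot}$.
By Hodge theory this norm is equivalent to the $H^1$~norm.
The first two terms vanish on gradients, so
\begin{equation}\label{eq:split}
\inner{u,v}=\inner{Pu,Pv}+\pair{\divv u,\divv v}.
\end{equation}

A \emph{path} is a piecewise $C^1$ curve $\chi\colon[0,1]\to\Diff^s(M)$.
Its \emph{velocity} is $u=\dot\chi\circ\chi^{-1}$ and its \emph{energy} is $E(\chi)=\int_0^1\norm{u}^2\dd t$.
It is \emph{horizontal} if $Pu=0$, i.e., if $u$ is a gradient.
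As usual, the squared distance $\dist^2$ is the infimum of the energy over connecting paths (infinite if there are none), and a minimal geodesic attains this infimum.
The \emph{polar cone} is
\[
K^s(M)=\{\psi\in\Diff^s(M);\ \dist(\id,\psi)\le\dist(\eta,\psi)\ \text{for all }\eta\in\Diff^s_\vol(M)\}.
\]

Fix $\varphi\in\Diff^s(M)$.
The great circle arc from $1$ to $\sqrt{\Jac(\varphi)}$ in the unit sphere of $L^2(M)$ is
\[
\sigma_t=\frac{\sin((1-t)\theta)}{\sin\theta}+\frac{\sin(t\theta)}{\sin\theta}\sqrt{\Jac(\varphi)},
\qquad
\theta=\theta(\varphi)=\arccos\int_M\sqrt{\Jac(\varphi)}\,\vol .
\]
Here $0\le\theta<\pi/2$; if $\theta=0$ we set $\sigma_t=1$.
This is a smooth curve of positive functions in $H^{s-1}(M)$, with
\[
\norm{\sigma}_{L^2}=1,\qquad \norm{\dot\sigma}_{L^2}=\theta,\qquad \ddot\sigma=-\theta^2\sigma .
\]
The \emph{lifting equation}, for a $C^1$ path $\zeta$ and functions $w_t$ of mean zero, is
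\begin{equation}\label{eq:lift}
\dot\zeta_t=\grad(w_t)\circ\zeta_t,\qquad
\Delta w_t=\frac{2\dot\sigma_t}{\sigma_t}\circ\zeta_t^{-1},\qquad
\zeta_0=\id .
\end{equation}
In particular, $w_0$ is determined by
\begin{equation}\label{eq:w0}
\Delta w_0=2\dot\sigma_0=\frac{2\theta}{\sin\theta}\Big(\sqrt{\Jac(\varphi)}-\cos\theta\Big),
\end{equation}
with $w_0=0$ if $\theta=0$.

\section{Existence of the horizontal lift}\label{sec:lift}

Besides elliptic regularity and elementary properties of Sobolev spaces, we use three standard facts.
\begin{enumerate}
\item[(a)] $\Diff^s(M)$ is a topological group, and composition $H^r\times\Diff^s(M)\to H^r$ is continuous for $r=s-1$ and $r=s$~\cite{IKT}.
Each $v\in L^1([0,1],\Xcal^s(M))$ has a flow $\zeta\in C([0,1],\Diff^s(M))$, and $\zeta_t$ depends continuously on~$v$~\cite{BV}.
If $v$ is continuous in time, then $\zeta$ is~$C^1$.

\item[(b)] For a pseudo-differential operator $Q$ of order $r>0$, the Kato--Ponce and Moser estimates hold (\cite{KP}, \cite[\S\S\,3.1, 3.6]{Ta}):
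\begin{align*}
\norm{Q(gf)-gQf}_{L^2}&\le C\big(\norm{g}_{C^1}\norm{f}_{H^{r-1}}+\norm{g}_{H^r}\norm{f}_{L^\infty}\big),\\
\norm{gf}_{H^r}&\le C\big(\norm{g}_{L^\infty}\norm{f}_{H^r}+\norm{g}_{H^r}\norm{f}_{L^\infty}\big).
\end{align*}

\item[(c)] For a pseudo-differential operator $Q$ of order zero and $r>n/2$ (\cite{BKM}, \cite[Appendix~B]{Ta}),
\[
\norm{Qf}_{L^\infty}\le C\big(1+\norm{f}_{L^\infty}\big)\log\big(e+\norm{f}_{H^r}\big).
\]
\end{enumerate}
We take $\norm{f}_{H^{s-1}}=\norm{\Lambda f}_{L^2}$ with $\Lambda=(1-\Delta)^{(s-1)/2}$.
The first lemma is the usual estimate for linear transport.

\begin{lemma}\label{lem:transport}
There is a constant $C$ with the following property.
If $\zeta$ is the flow of $v\in L^1([0,1],\Xcal^s(M))$ and $f\in H^{s-1}(M)$, then $\norm{f\circ\zeta_t^{-1}}_{H^{s-1}}\le y(t)$, where
\begin{equation}\label{eq:y}
\dot y=C\big(\norm{v}_{C^1}\,y+\norm{v}_{H^s}\norm{f}_{L^\infty}\big),\qquad y(0)=\norm{f}_{H^{s-1}} .
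\end{equation}
\end{lemma}

\begin{proof}
By (a) we may assume that $v$ and $f$ are smooth.
Fix finitely many smooth vector fields $X_i$ such that every $v$ equals $\sum g_iX_i$ with $g_i=\met(v,X_i)$.
Regard vector fields as differential operators and put $F=f\circ\zeta_t^{-1}$.
Then
\[
[\Lambda,v]F=\sum_i\Big([\Lambda X_i,g_i]F+g_i[\Lambda,X_i]F-\Lambda\big(F\,X_i(g_i)\big)\Big).
\]
The operators $\Lambda X_i$ and $[\Lambda,X_i]$ have orders $s$ and $s-1$.
By (b), the $L^2$~norm of this sum is at most $C(\norm{v}_{C^1}\norm{F}_{H^{s-1}}+\norm{v}_{H^s}\norm{f}_{L^\infty})$.
Since $\dot F=-v(F)$,
\[
\frac12\frac{\dd}{\dd t}\norm{\Lambda F}_{L^2}^2
=\frac12\pair{\Lambda F,\divv(v)\Lambda F}-\pair{\Lambda F,[\Lambda,v]F},
\]
and the claim follows.
\end{proof}

\begin{proposition}\label{pro:lift}
Equation~\eqref{eq:lift} has a solution on $[0,1]$.
Every solution satisfies $\Jac(\zeta_t)=\sigma_t^2$.
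\end{proposition}

\begin{proof}
Put $a_t=2\dot\sigma_t/\sigma_t$, and let $A\ge e$ bound the $L^\infty$ and $H^{s-1}$ norms of all~$a_t$.
Let $B$ solve $\dot B=\lambda B\log B$ with $B(0)=A$, where $\lambda>0$ is chosen below; thus $B(t)=A^{\exp(\lambda t)}$.
The set
\[
\mathcal C=\big\{q\in C([0,1]\times M);\ |q|\le A\ \text{and}\ \norm{q_t}_{H^{s-1}}\le B(t)\ \text{for all }t\big\}
\]
is non-empty, convex, and closed in the uniform norm.
For $q\in\mathcal C$ put $v_t=\grad\Delta^{-1}q_t$, where $\Delta^{-1}$ is zero on constants.
Elliptic regularity and (c) give
\[
\norm{v_t}_{H^s}\le CB(t),\qquad \norm{v_t}_{C^1}\le C\log B(t),
\]
with $C$ independent of $\lambda$ and $q$.
The curve $v$ is weakly continuous in $\Xcal^s(M)$, hence measurable, so it has a flow~$\zeta$.
Define
\[
(Tq)_t=a_t\circ\zeta_t^{-1}.
\]
Clearly $|Tq|\le A$.
For $\lambda$ large, $B$ is a supersolution of~\eqref{eq:y} for every $q\in\mathcal C$ and every $f=a_r$, $r\in[0,1]$.
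Lemma~\ref{lem:transport} then gives $T\mathcal C\subset\mathcal C$.

The fields $v$ are uniformly bounded in $C^1$.
Hence the maps $(t,x)\mapsto\zeta_t^{-1}(x)$ are uniformly Lipschitz, and $T\mathcal C$ is equicontinuous.
Uniform convergence of $q$ implies that of $v$, and therefore that of $\zeta^{-1}$ by Gronwall's inequality.
So $T$ is continuous, and Schauder's theorem provides a fixed point $q_t=a_t\circ\zeta_t^{-1}$.
By (a), $q$ is continuous with values in $H^{s-1}(M)$, so $\zeta$ is a $C^1$ path.

We have $\divv v_t=q_t-\mu(t)$, where $\mu(t)$ is the mean of~$q_t$.
Liouville's formula $\partial_t\log\Jac(\zeta_t)=\divv(v_t)\circ\zeta_t$ gives
\[
\Jac(\zeta_t)=\sigma_t^2\exp\Big(-\int_0^t\mu\Big).
\]
Both $\Jac(\zeta_t)$ and $\sigma_t^2$ have integral one, so $\mu=0$ and $\zeta$ solves~\eqref{eq:lift}.
The same formula, with $\mu=0$, applies to any solution.
\end{proof}

\section{Half-densities and excess energy}\label{sec:energy}

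A diffeomorphism $\psi$ acts unitarily on $L^2(M)$ by
\[
U_\psi f=\sqrt{\Jac(\psi)}\;f\circ\psi,\qquad U_\psi^{-1}=U_{\psi^{-1}} .
\]
Along a path $\chi$ with velocity $u$ we have, in $L^2(M)$,
\begin{equation}\label{eq:dU}
\frac{\dd}{\dd t}U_\chi f=U_\chi L_uf,\qquad L_uf=u(f)+\tfrac12 f\divv u,\qquad f\in H^1(M).
\end{equation}
For smooth $f$ this is the chain rule together with Liouville's formula, and the integrated identity extends to $H^1(M)$ by density.
Put $\tau=U_\chi1=\sqrt{\Jac(\chi)}$.
Taking $f=1$ and using~\eqref{eq:split}, we get
\begin{equation}\label{eq:tau}
\dot\tau=\tfrac12U_\chi\divv u,\qquad
\norm{u}^2=\norm{Pu}^2+4\norm{\dot\tau}_{L^2}^2 .
\end{equation}

From now on $\zeta$ is a solution of~\eqref{eq:lift}, with velocity~$v$.
Since $Pv=0$ and $U_\zeta1=\sigma$, its energy is $4\theta^2$.
For a path $\chi$ with $\chi_0=\id$, we measure the failure of the lifting equation by
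\[
\varepsilon(t)=\norm{Pu_t}+\norm{\dot\tau_t-\dot\sigma_t}_{L^2}.
\]
Notice that $\norm{\tau_t-\sigma_t}_{L^2}\le\int_0^t\varepsilon$.

\begin{lemma}\label{lem:excess}
If $\chi_0=\id$ and $\Jac(\chi_1)=\Jac(\varphi)$, then $E(\chi)\ge4\theta^2+\frac12\int_0^1\varepsilon^2$.
\end{lemma}

\begin{proof}
The curve $\delta=\tau-\sigma$ vanishes at $t=0$ and $t=1$.
As $\tau$ and $\sigma$ are unit vectors, $2\pair{\sigma,\delta}=-\norm{\delta}_{L^2}^2$.
Integration by parts, with $\ddot\sigma=-\theta^2\sigma$, gives
\[
\int_0^1\norm{\dot\tau}_{L^2}^2
=\theta^2+\int_0^1\Big(\norm{\dot\delta}_{L^2}^2-\theta^2\norm{\delta}_{L^2}^2\Big)
\ge\theta^2+\frac34\int_0^1\norm{\dot\delta}_{L^2}^2 .
\]
The last step is Wirtinger's inequality and $\theta<\pi/2$.
Now use~\eqref{eq:tau}.
\end{proof}

Let $d_M$ be the distance on $M$.
The next lemma is the key step.

\begin{lemma}\label{lem:stable}
There is a constant $C$, independent of $\chi$, such that every path with $\chi_0=\id$ satisfies
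\[
\norm{d_M(\chi_t,\zeta_t)}_{L^2}\le C\int_0^t\varepsilon,\qquad 0\le t\le1 .
\]
\end{lemma}

\begin{proof}
Suppose first that $n\ge2$.
Then $s-2>n/2-1\ge0$, so the H\"older and Sobolev inequalities give
\begin{equation}\label{eq:product}
\norm{gh}_{L^2}\le C\norm{g}_{H^1}\norm{h}_{H^{s-2}} .
\end{equation}
Hence $\norm{L_zf}_{L^2}\le C\norm{z}\,\norm{f}_{H^{s-1}}$ for vector fields $z$ and $f\in H^{s-1}(M)$.
By (a), the operators $U_{\zeta_t}^{\pm1}$ on $H^{s-1}(M)$ are strongly continuous in $t$, hence uniformly bounded.
By~\eqref{eq:dU},
\[
\frac{\dd}{\dd t}U_\zeta^{-1}f=-L_vU_\zeta^{-1}f,
\qquad
\frac{\dd}{\dd t}U_\chi U_\zeta^{-1}f=U_\chi L_{u-v}U_\zeta^{-1}f .
\]
Since $U_\chi$ is unitary, integration yields
\begin{equation}\label{eq:duhamel}
\norm{U_{\chi_t}U_{\zeta_t}^{-1}f-f}_{L^2}\le C\norm{f}_{H^{s-1}}Z(t),
\qquad Z(t)=\int_0^t\norm{u-v}.
\end{equation}

We apply this twice.
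First take $f=\dot\sigma_t$.
By~\eqref{eq:tau} for $\chi$ and for $\zeta$,
\[
\tfrac12\norm{\divv(u-v)}_{L^2}
=\norm{\dot\tau-U_\chi U_\zeta^{-1}\dot\sigma}_{L^2}
\le\norm{\dot\tau-\dot\sigma}_{L^2}+CZ .
\]
As $P(u-v)=Pu$, it follows from~\eqref{eq:split} that $\dot Z\le2\varepsilon+CZ$.
Gronwall's inequality gives $Z(t)\le C\int_0^t\varepsilon$.

Next, let $j\colon M\to\R^N$ be a smooth embedding and take $f=U_{\zeta_t}j$, componentwise.
Since
\[
\sigma\,(j\circ\chi-j\circ\zeta)=(U_\chi j-U_\zeta j)-(\tau-\sigma)\,j\circ\chi,
\]
the left-hand side has $L^2$~norm at most $C\int_0^t\varepsilon$.
This proves the claim, because $\sigma$ is bounded away from zero and $d_M(x,y)\le C|j(x)-j(y)|$.

If $n=1$, then $M=\R/\mathbb{Z}$ and we argue directly.
Lift both paths to $\R$ and put $Y=\dot\chi-\dot\zeta$.
Using $\int v\,\dd x=0$, we have
\[
\partial_xY=2\tau(\dot\tau-\dot\sigma)+2(\tau-\sigma)\dot\sigma,
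\qquad
\int Y\tau^2\,\dd x=\int u\,\dd x-\int\dot\zeta\,(\tau^2-\sigma^2)\,\dd x .
\]
Here $Pu=\int u\,\dd x$, and $\tau^2$ is a probability density.
Therefore
\[
\norm{Y}_{L^\infty}\le\norm{\partial_xY}_{L^1}+\Big|\int Y\tau^2\,\dd x\Big|
\le C\Big(\varepsilon(t)+\int_0^t\varepsilon\Big),
\]
and we integrate in time.
\end{proof}

Together, the two lemmas give a constant $c>0$ such that every path from $\id$ to the co-set $\Diff^s_\vol(M)\circ\varphi$ satisfies
\begin{equation}\label{eq:key}
E(\chi)\ \ge\ 4\theta^2+c\,\max_{0\le t\le1}\int_Md_M(\chi_t,\zeta_t)^2\,\vol .
\end{equation}

\section{The Riemannian exponential}\label{sec:exp}

A $C^1$ curve in $\Diff^s(M)$ is a \emph{geodesic} if its velocity solves the Euler--Arnold equation
\begin{equation}\label{eq:EA}
\frac{\dd}{\dd t}\inner{u,X}=\inner{u,[u,X]}\qquad\text{for all smooth vector fields }X .
\end{equation}
This is the equation $\dot m+\mathcal L_um+m\divv(u)=0$ of~\cite{Mo}, with $m=\inner{u,\cdot}$, tested against~$X$.
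If $s<2$, which occurs only for $n=1$, the right-hand side is read through the duality of $H^{s-1}\subset H^{2-s}$ with $H^{s-2}$.
By definition, $\Exp_\id(u_0)$ is the value at time one of the geodesic from $\id$ with initial velocity~$u_0$.

\begin{lemma}\label{lem:exp}
The path $\zeta$ is a geodesic with initial velocity $\grad(w_0)$, and it is the only one starting at~$\id$.
Thus $\zeta_1=\Exp_\id(\grad(w_0))$.
\end{lemma}

\begin{proof}
Put $h=\divv v$ and $k=\divv X$.
By~\eqref{eq:split} and~\eqref{eq:tau}, $\inner{v,X}=2\pair{\dot\sigma,U_\zeta k}$.
Moreover, $\pair{\ddot\sigma,U_\zeta k}=-\theta^2\pair{1,k}=0$.
So~\eqref{eq:dU} and an integration by parts give
\begin{equation}\label{eq:hor}
\frac{\dd}{\dd t}\inner{v,X}=\pair{h,v(k)+\tfrac12hk}=\pair{h,v(k)-X(h)}=\inner{v,[v,X]}.
\end{equation}

Let $\chi$ be another geodesic with the same initial data, defined on a subinterval of $[0,1]$, and let $u$ be its velocity.
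If $n\ge2$, then \eqref{eq:EA} extends by density to $X$ of class $H^2$, so we may test with $z=u-v$.
As $[u,z]=[v,z]$,
\[
\frac12\frac{\dd}{\dd t}\norm{z}^2=\inner{z,[v,z]}\le C\norm{v}_{H^s}\norm{z}^2 .
\]
To see the inequality, let $D$ be $\divv$ or $\dd\circ\flat$.
By~\eqref{eq:product}, both $[v,z]$ and $D[v,z]-\nabla_vDz$ have $L^2$~norm at most $C\norm{v}_{H^s}\norm{z}$, while $\pair{Dz,\nabla_vDz}=-\frac12\pair{Dz,\divv(v)Dz}$.
Hence $z=0$.

If $n=1$, taking $X=1$ in~\eqref{eq:EA} shows that the mean of $u$ is conserved, so $Pu=0$.
The last two equalities in~\eqref{eq:hor} then turn~\eqref{eq:EA} into
\[
\dot h+\partial_x(uh)=\tfrac12h^2-\tfrac12\norm{h}_{L^2}^2,\qquad h=\partial_xu .
\]
Along the $C^1$ flow $\chi$ this reads $\ddot\tau=-\norm{\dot\tau}_{L^2}^2\,\tau$.
The curve $\sigma$ solves the same ordinary differential equation in $L^2(M)$ with the same initial data.
Hence $\varepsilon=0$, and $\chi=\zeta$ by Lemma~\ref{lem:stable}, whose proof uses $\chi$ only up to time~$t$.
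\end{proof}

\section{Factorisation of diffeomorphisms}\label{sec:fact}

We can now prove the theorem of~\cite[\S\,5.1]{Mo}.

\begin{theorem}\label{thm:main}
Assume $s>n/2+1$, and let $\varphi\in\Diff^s(M)$.
\begin{enumerate}
\item There is exactly one pair $(\eta,\psi)\in\Diff^s_\vol(M)\times K^s(M)$ with $\varphi=\eta\circ\psi$.
\item The second factor is $\psi=\Exp_\id(\grad(w_0))$, with $w_0$ as in~\eqref{eq:w0}.
\item Exactly one minimal geodesic joins $\id$ to $\psi$.
It is horizontal, and it is the unique solution of~\eqref{eq:lift}.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\zeta$ be given by Proposition~\ref{pro:lift} and put $\psi=\zeta_1$.
Then $\Jac(\psi)=\Jac(\varphi)$, so $\psi$ lies in the co-set $\Diff^s_\vol(M)\circ\varphi$.
For any $\varphi'$ in this co-set, take the infimum in~\eqref{eq:key} over paths from $\id$ to~$\varphi'$.
This gives
\begin{equation}\label{eq:gap}
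\dist^2(\id,\varphi')\ge4\theta^2+c\int_Md_M(\varphi',\psi)^2\,\vol .
\end{equation}
Since $E(\zeta)=4\theta^2$, the minimum of $\dist(\id,\cdot)$ on the co-set is $2\theta(\varphi)$, and it is attained only at~$\psi$.

This holds for every co-set.
Hence, for any $\kappa\in\Diff^s(M)$, right-invariance gives
\[
\min_{\eta\in\Diff^s_\vol(M)}\dist(\eta,\kappa)
=\min_{\eta\in\Diff^s_\vol(M)}\dist(\eta\circ\kappa^{-1},\id)
=2\theta(\kappa^{-1})=2\theta(\kappa).
\]
The last equality holds because $\cos\theta(\kappa)=\pair{U_\kappa1,1}$ and $U_\kappa$ is unitary.
Thus $\kappa\in K^s(M)$ if and only if $\dist(\id,\kappa)=2\theta(\kappa)$.
As $\theta$ is constant on co-sets, $\psi$ is the only point of $K^s(M)$ in the co-set of~$\varphi$.
This is the first statement, with $\eta=\varphi\circ\psi^{-1}$.

The second statement is Lemma~\ref{lem:exp}.
For the third, $\zeta$ is a horizontal geodesic of energy $4\theta^2=\dist^2(\id,\psi)$, so it is minimal.
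Any minimal geodesic from $\id$ to $\psi$, and any solution of~\eqref{eq:lift}, ends in the co-set of $\varphi$ and has energy $4\theta^2$.
By~\eqref{eq:key} it coincides with~$\zeta$.
\end{proof}

\begin{remark}
The parameters $\alpha$, $\beta$, and $\gamma$ do not occur in~\eqref{eq:lift}, so they have no effect on the factors, as observed in~\cite{Mo}.
\end{remark}

\begin{remark}
In \S\S\,\ref{sec:lift}--\ref{sec:energy} the function $\Jac(\varphi)$ may be replaced by any positive probability density $\rho\in H^{s-1}(M)$.
Then $\zeta_1$ is the unique diffeomorphism with Jacobian $\rho$ that is closest to the identity, i.e., the solution of the optimal information transport problem.
Inequality~\eqref{eq:gap} adds that almost optimal maps are close to it in~$L^2$.
\end{remark}

\end{document}
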